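\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\App}{\mathcal A_+^{-1}}
\newcommand{\Bpp}{\mathcal B_+^{-1}}
\newcommand{\DA}{\mathcal D_\tau^{-1}(\mathcal A)}
\newcommand{\DB}{\mathcal D_\omega^{-1}(\mathcal B)}

\begin{document}

\title[Symmetries of quantum R\'enyi relative entropies]{Symmetries of quantum R\'enyi relative entropies on $C^*$-algebras: a short proof via pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar proved that a surjection between the positive definite cones of $C^*$-algebras with faithful traces which preserves a quantum R\'enyi relative entropy is a Jordan *-isomorphism multiplied by a central element. We give a short, self-contained proof. It rests on one inequality for power means, obtained from the Hahn--Banach theorem at a pure state, and uses no theory of isometries and no von Neumann algebras. The same inequality yields his theorem that different quantum R\'enyi relative entropies can be transformed into each other only on commutative algebras. The Umegaki and Belavkin--Staszewski relative entropies are covered as well.
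\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The R\'enyi divergence of order $\alpha$ of two probability vectors $u,v$ is
\[
D_\alpha(u\|v)=\frac1{\alpha-1}\log\sum_i u_i^\alpha v_i^{1-\alpha}.
\]
For noncommuting densities the product $u^\alpha v^{1-\alpha}$ can be interpreted in several ways, and quantum information theory makes use of a number of them, see \cite{AD,Tom}. In the spirit of Wigner's theorem, one may ask which transformations of the densities leave such a quantity invariant, and whether some transformation turns one quantity into another. Moln\'ar \cite{Mol} answered both questions in the $C^*$-algebraic framework of \cite{FJR}. The purpose of this paper is to prove his theorems, in their full generality, by a much more elementary argument.

We first introduce the notation. Throughout, $\A,\B$ are unital $C^*$-algebras with faithful traces $\tau,\omega$, respectively. Thus $\tau$ is a positive linear functional with $\tau(XY)=\tau(YX)$ which vanishes on no nonzero positive element. We write $\A_s$, $\A_+$ and $\App$ for the sets of self-adjoint, positive and positive invertible elements, and $\DA=\{A\in\App:\tau(A)=1\}$ for the space of invertible densities.

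Fix $\alpha>0$, $\alpha\ne1$. By a \emph{R\'enyi quantity} we mean one of the following functions of $A,B\in\App$:
\begin{align*}
Q_{\alpha,z}(A\|B)&=\tau\Big(\big(B^{\frac{1-\alpha}{2z}}A^{\frac\alpha z}B^{\frac{1-\alpha}{2z}}\big)^z\Big) &&(z>0),\\
Q_\alpha^{max}(A\|B)&=\tau\big(B^{1/2}(B^{-1/2}AB^{-1/2})^\alpha B^{1/2}\big) &&(\text{only for }\alpha\le2),\\
Q_\alpha^{mo}(A\|B)&=\tau\big(\exp(\alpha\log A+(1-\alpha)\log B)\big).
\end{align*}
The relative entropy belonging to a R\'enyi quantity $Q$ is $D=(\alpha-1)^{-1}\log Q$. These are the $\alpha$-$z$, the maximal and the Mosonyi--Ogawa relative entropies. The choices $z=1$ and $z=\alpha$ give the conventional and the sandwiched one, so all five families of \cite{Mol} are included. The restriction $\alpha\le2$ in the maximal case is also made there. Since $Q_2^{max}$ and $Q_{2,1}$ both equal $\tau(A^2B^{-1})$, we regard these two as the same quantity. A superscript, as in $Q^\tau$ or $Q^\omega$, indicates the trace when necessary.

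A \emph{Jordan *-isomorphism} is a linear bijection $J:\A\to\B$ which preserves the adjoint and the product $X\circ Y=XY+YX$. The following terminology is taken from \cite{Mol}.

\begin{definition}
A map $\phi$ defined on $\App$ or on $\DA$ is of the \emph{standard form} if $\phi(A)=CJ(A)$ on its domain, where $J:\A\to\B$ is a Jordan *-isomorphism, $C\in\Bpp$ is central, and $\omega(CJ(X))=\tau(X)$ for all $X\in\A$.
\end{definition}

The main theorem is the following \cite[Theorem 1]{Mol}.

\begin{theorem}\label{T:cone}
Let $Q$ be a R\'enyi quantity. A surjective map $\phi:\App\to\Bpp$ satisfies
\[
Q^\omega(\phi(A)\|\phi(B))=Q^\tau(A\|B),\qquad A,B\in\App,
\]
if and only if it is of the standard form.
\end{theorem}

Its version for densities follows at once \cite[Corollary 2]{Mol}.

\begin{corollary}\label{C:dens}
Let $D$ be the relative entropy belonging to a R\'enyi quantity. A surjective map $\phi:\DA\to\DB$ satisfies $D^\omega(\phi(A)\|\phi(B))=D^\tau(A\|B)$ for all $A,B\in\DA$ if and only if it is of the standard form.
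\end{corollary}

Our method also gives the answer to the second question \cite[Theorem 3]{Mol}.

\begin{theorem}\label{T:diff}
Let $D,\widetilde D$ belong to two different R\'enyi quantities with the same $\alpha$. If a surjective map $\phi:\DA\to\DB$ satisfies
\[
\widetilde D^\omega(\phi(A)\|\phi(B))=D^\tau(A\|B),\qquad A,B\in\DA,
\]
then $\A$ and $\B$ are commutative, and $\phi$ is of the standard form with an algebra *-isomorphism $J$.
\end{theorem}

Finally, it applies to the Umegaki and the Belavkin--Staszewski relative entropies
\[
S_U(A\|B)=\tau\big(A(\log A-\log B)\big),\qquad S_{BS}(A\|B)=\tau\big(A\log(A^{1/2}B^{-1}A^{1/2})\big).
\]
The next statement combines \cite[Theorems 4--6]{Mol}.

\begin{theorem}\label{T:UBS}
Let $\phi:\DA\to\DB$ be surjective. It preserves $S_U$ if and only if it is of the standard form, and the same holds for $S_{BS}$. If $S_U^\omega(\phi(A)\|\phi(B))=S_{BS}^\tau(A\|B)$ for all $A,B\in\DA$, then the conclusion of Theorem \ref{T:diff} holds.
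\end{theorem}

Let us compare our proof with earlier work. We keep the plan of \cite{Mol}: recover an order from the relative entropy, describe the homogeneous isomorphisms of that order, and differentiate the trace condition. The identities \eqref{E:der} and \eqref{E:move}, the extension \eqref{E:ext}, and the substitution in the last case of Theorem \ref{T:diff} are also used there. The difference is in how the steps are carried out.

In \cite{Mol} the order isomorphisms are described through the structure of Thompson isometries \cite{HM}, the classical and a generalized Mazur--Ulam theorem, and Kadison's description of linear isometries. An alternative for the power orders is the theorem of Noll and Sch\"affer \cite{NS,Sch} that homogeneous order isomorphisms of open cones are linear; it is the key input of the recent paper \cite{HO}. Roelands and Tiersma \cite[Theorem 4.9]{RT} reproved that theorem by extending the map to semicontinuous affine functions on the state space and showing that it induces a bijection of the pure states. Arbitrary order isomorphisms of self-adjoint parts are described in \cite{ElK} by means of monotone completions.

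We use none of these results. Pure states are essential for us as they are in \cite{RT}, but we neither extend the map nor transport the states. We only need that two elements with the same value at a pure state have a common upper bound with almost that value. This fact, Lemma \ref{L:pure}, is classical in substance and goes back to Bonsall's characterization of extreme states \cite{Bon}. It leads in a few lines to the inequality of Lemma \ref{L:key}, which we have not found in the literature. That inequality gives linearity for the power orders and the logarithmic order simultaneously, and it also gives commutativity in Theorem \ref{T:diff}.

Two further steps become shorter. The order is recovered from a single test element (Lemma \ref{L:test}), without spectral projections or strong limits. The centrality of $C$, obtained in \cite{Mol} from the GNS construction and St{\o}rmer's decomposition of Jordan homomorphisms, becomes a short computation with the trace (Lemma \ref{L:central}).

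\section{Proofs and some further results}

Besides the continuous functional calculus and the Hahn--Banach theorem, we use the following standard facts.
\begin{itemize}
\item[(F1)] The functions $t^\beta/\beta$, $0<|\beta|\le1$, and $\log t$ are operator monotone on $(0,\infty)$ (L\"owner--Heinz).
\item[(F2)] A positive functional dominated by a pure state is a multiple of it. A self-adjoint element is positive if it is nonnegative at every pure state. Irreducible representations separate points, and their unit vectors define pure states. See \cite[Chapter 5]{Mur}.
\item[(F3)] A unital positive linear map $J$ between $C^*$-algebras satisfies $J(H)^2\le J(H^2)$ for self-adjoint $H$ (Kadison's inequality \cite{Kad}).
\end{itemize}

We also need two formulas. If $V\in\A$ and $f$ is continuous on $[0,\infty)$, then
\begin{equation}\label{E:VV}
Vf(V^*V)=f(VV^*)V,\qquad \tau(f(V^*V))=\tau(f(VV^*)).
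\end{equation}
If $S,H\in\A_s$ and $f$ is continuously differentiable on an open interval containing the spectrum of $S$, then for small $|t|$
\begin{equation}\label{E:der}
\frac d{dt}\,\tau(f(S+tH))=\tau(f'(S+tH)H).
\end{equation}
Both are immediate for polynomials. They follow in general by uniform approximation of $f$, and in \eqref{E:der} also of $f'$, on a compact interval. Applying \eqref{E:der} along a segment, we see that $S\le T$ implies $\tau(e^S)\le\tau(e^T)$, and that $0\le S\le T$ implies $\tau(S^z)\le\tau(T^z)$ for all $z>0$. For the latter, add $\delta I$ to $S$ and $T$ and let $\delta\downarrow0$.

We begin with the characterizations of order.

\begin{lemma}\label{L:test}
Let $G:\A_+\times\App\to\mathbb R$ be continuous in the first variable, and suppose that
\begin{itemize}
\item[(i)] $YSY\le YTY$ implies $G(Y,S)\le G(Y,T)$;
\item[(ii)] $G(Y,cT)>G(Y,T)$ whenever $Y\ne0$ and $c>1$.
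\end{itemize}
Then for $S,T\in\App$ we have $S\le T$ if and only if $G(Y,S)\le G(Y,T)$ for all $Y\in\App$.
\end{lemma}

\begin{proof}
Necessity follows from (i). If $S\not\le T$, then $S\not\le cT$ for some $c>1$, so the positive part $Y=(S-cT)_+$ is nonzero. As $Y(S-cT)Y=Y^3\ge0$, we get $G(Y,S)\ge G(Y,cT)>G(Y,T)$. The strict inequality persists for the invertible element $Y+\delta I$ if $\delta>0$ is small.
\end{proof}

Put $\theta_p(t)=t^p$ for $p>0$ and $\theta_0(t)=\log t$. For $p\geq 0$ define a partial order on $\App$ by
\[
A\le_pB\iff\theta_p(A)\le\theta_p(B).
\]
To the R\'enyi quantities we assign the exponents
\[
p(Q_{\alpha,z})=|1-\alpha|/z,\qquad p(Q_\alpha^{max})=1,\qquad p(Q_\alpha^{mo})=0.
\]

\begin{lemma}\label{L:order}
Let $Q$ be a R\'enyi quantity, $D$ its relative entropy and $p=p(Q)$. For $A,B\in\App$ we have $A\le_pB$ if and only if $D(X\|B)\le D(X\|A)$ for all $X\in\App$.
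\end{lemma}

\begin{proof}
Note that $D$ is an increasing function of $Q$ for $\alpha>1$ and a decreasing one for $\alpha<1$, and that inversion reverses the usual order.

I. The function $G(Y,T)=\tau((YTY)^z)$ satisfies the hypotheses of Lemma \ref{L:test}. By \eqref{E:VV},
\begin{equation}\label{E:az}
Q_{\alpha,z}(X\|A)=G\big(X^{\frac\alpha{2z}},A^{\frac{1-\alpha}z}\big).
\end{equation}
The second argument is $A^p$ for $\alpha<1$ and $A^{-p}$ for $\alpha>1$, which gives the assertion for $Q_{\alpha,z}$.

II. Let $\alpha\le2$ and $\beta=\alpha-1$, so that $0<|\beta|\le1$. Put
\[
G(Y,T)=\beta^{-1}\tau\big(T^{-1}(T^{1/2}Y^2T^{1/2})^\alpha\big).
\]
This is continuous in $Y$, and (ii) holds since $G(Y,cT)=c^\beta G(Y,T)$ and $\beta G(Y,T)>0$ for $Y\neq0$. For $f$ continuous on $[0,\infty)$, formula \eqref{E:VV} with $V=T^{1/2}Y$ gives
\begin{equation}\label{E:move}
Yf(YTY)Y=T^{-1/2}g(T^{1/2}Y^2T^{1/2})T^{-1/2},\qquad g(t)=tf(t).
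\end{equation}
As $\delta\downarrow0$, the functions $t(t+\delta)^\beta$ converge monotonically, and hence uniformly on compact subsets of $[0,\infty)$, to $t^\alpha$. Therefore
\begin{equation}\label{E:lim}
G(Y,T)=\lim_{\delta\downarrow0}\beta^{-1}\tau\big(Y(YTY+\delta I)^\beta Y\big),
\end{equation}
and (i) follows from (F1). Since $\beta^{-1}Q_\alpha^{max}(X\|A)=G(X^{1/2},A^{-1})$, Lemma \ref{L:test} gives the assertion for $Q_\alpha^{max}$.

III. For $Q_\alpha^{mo}$ it suffices to show that $S,T\in\A_s$ satisfy $S\le T$ if and only if $\tau(e^{Z+S})\le\tau(e^{Z+T})$ for all $Z\in\A_s$. Necessity was noted above. Conversely, put $H=S-T$ and $Z=nH-T$ for $n=0,1,\dots$. Then $\tau(e^{(n+1)H})\le\tau(e^{nH})$, so $n\tau(H_+)\le\tau(e^{nH})\le\tau(I)$ for all $n$. Thus $H_+=0$.
\end{proof}

Call a bijection $\phi:\App\to\Bpp$ a \emph{$(p,q)$-isomorphism} if
\[
\phi(tA)=t\phi(A),\qquad A\le_pB\iff\phi(A)\le_q\phi(B)
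\]
for all $t>0$ and $A,B\in\App$. Its inverse is then a $(q,p)$-isomorphism. We say that $\phi$ is \emph{trace-preserving} if $\omega(\phi(A))=\tau(A)$ for all $A\in\App$.

\begin{lemma}\label{L:reduce}
Let $Q,\widetilde Q$ be R\'enyi quantities with the same $\alpha$, possibly equal. If $\phi:\App\to\Bpp$ is surjective and $\widetilde Q^\omega(\phi(A)\|\phi(B))=Q^\tau(A\|B)$ for all $A,B\in\App$, then $\phi$ is a trace-preserving $(p(Q),p(\widetilde Q))$-isomorphism.
\end{lemma}

\begin{proof}
Every R\'enyi quantity satisfies
\begin{equation}\label{E:hom}
Q(A\|A)=\tau(A),\qquad Q(sA\|tB)=s^\alpha t^{1-\alpha}Q(A\|B)\quad(s,t>0).
\end{equation}
The first identity shows that $\phi$ is trace-preserving. Lemma \ref{L:order} and surjectivity give the equivalence of the orders, and hence injectivity. By the second identity, $\widetilde Q^\omega(\phi(X)\|\phi(tA))=\widetilde Q^\omega(\phi(X)\|t\phi(A))$ for all $X\in\App$. So $\phi(tA)=t\phi(A)$, by Lemma \ref{L:order} again.
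\end{proof}

We come to the heart of the proof.

\begin{lemma}\label{L:pure}
Let $\rho$ be a pure state of $\B$ and let $S,T\in\B_s$ satisfy $\rho(S)=\rho(T)$. For every $\varepsilon>0$ there is $W\in\B_s$ with $W\ge S$, $W\ge T$ and $\rho(W)<\rho(T)+\varepsilon$.
\end{lemma}

\begin{proof}
The function $N(H)=\inf\{\rho(K):K\in\B_+,\ K\ge H\}$ is sublinear on $\B_s$. By the Hahn--Banach theorem there is a real linear functional $\sigma\le N$ with $\sigma(S-T)=N(S-T)$. For $H\ge0$ we have $\sigma(H)\le N(H)\le\rho(H)$ and $-\sigma(H)\le N(-H)=0$. Hence $0\le\sigma\le\rho$, so $\sigma$ is a multiple of $\rho$ and $N(S-T)=0$. Choose $K\ge0$ with $K\ge S-T$ and $\rho(K)<\varepsilon$, and put $W=T+K$.
\end{proof}

Fix a weight $\lambda\in[0,1]$. For positive invertible elements, or positive numbers, $A,B$ and a state $\rho$, set
\[
M_p(A,B)=\theta_p^{-1}\big(\lambda\theta_p(A)+(1-\lambda)\theta_p(B)\big),\qquad \rho_p(A)=\theta_p^{-1}\big(\rho(\theta_p(A))\big).
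\]
Both operations are monotone with respect to $\le_p$. Multiplication by a positive scalar preserves $\le_p$, and directly from the definitions
\[
\rho_p(tA)=t\rho_p(A),\qquad M_p(sA,tA)=M_p(s,t)A,\qquad \rho_p(M_p(A,B))=M_p(\rho_p(A),\rho_p(B)).
\]

\begin{lemma}\label{L:key}
If $\phi:\App\to\Bpp$ is a $(p,q)$-isomorphism and $\rho$ is a pure state of $\B$, then
\[
\rho_q\big(\phi(M_p(A,B))\big)\le M_p\big(\rho_q(\phi(A)),\rho_q(\phi(B))\big),\qquad A,B\in\App.
\]
\end{lemma}

\begin{proof}
Put $s=\rho_q(\phi(A))$ and $t=\rho_q(\phi(B))$. At both $\theta_q(\phi(A)/s)$ and $\theta_q(\phi(B)/t)$ the state $\rho$ takes the value $\theta_q(1)$. Any common upper bound of these elements belongs to $\theta_q(\Bpp)$, which is $\Bpp$ or $\B_s$, and so it has the form $\theta_q(\phi(Y))$. Thus, given $\varepsilon>0$, Lemma \ref{L:pure} provides $Y\in\App$ with
\[
\phi(A)\le_qs\phi(Y),\qquad\phi(B)\le_qt\phi(Y),\qquad\rho_q(\phi(Y))<1+\varepsilon.
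\]
It follows that $A\le_psY$ and $B\le_ptY$, whence $M_p(A,B)\le_pM_p(s,t)Y$. Applying $\phi$ and then $\rho_q$, we obtain $\rho_q(\phi(M_p(A,B)))\le(1+\varepsilon)M_p(s,t)$.
\end{proof}

Next we recall the basic properties of a Jordan *-isomorphism $J$. It is unital and preserves powers, so it is positive and commutes with the continuous functional calculus of self-adjoint elements. It satisfies $J(XYX)=J(X)J(Y)J(X)$, because $2XYX=X\circ(X\circ Y)-X^2\circ Y$. Moreover, the identity
\[
(XY-YX)^2=(X\circ Y)^2-2XY^2X-2YX^2Y
\]
shows that self-adjoint $X,Y$ commute if and only if $J(X),J(Y)$ do. So if one of $\A,\B$ is commutative, then both are, and $J$ is multiplicative.

\begin{lemma}\label{L:central}
If $J:\A\to\B$ is a Jordan *-isomorphism, $C\in\Bpp$ and $\omega(CJ(X))=\tau(X)$ for all $X\in\A$, then $C$ is central.
\end{lemma}

\begin{proof}
Since $J^{-1}$ preserves squares and products of the form $XYX$, and $\tau$ is a trace, we have $\omega(CXY^2X)=\omega(CYX^2Y)$ for all $X,Y\in\B_s$. For $X=C^{1/2}$ this reads $\omega(C^2Y^2)=\omega(CYCY)$. Hence
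\[
\omega\big((CY-YC)^*(CY-YC)\big)=2\omega(C^2Y^2)-2\omega(CYCY)=0,
\]
and $CY=YC$ by faithfulness.
\end{proof}

\begin{theorem}\label{T:pp}
For any $p\ge0$, a trace-preserving $(p,p)$-isomorphism $\phi:\App\to\Bpp$ is of the standard form.
\end{theorem}

\begin{proof}
For $q=p$ the right-hand side in Lemma \ref{L:key} equals $\rho_p(M_p(\phi(A),\phi(B)))$. As pure states determine the order,
\[
\phi(M_p(A,B))\le_pM_p(\phi(A),\phi(B)).
\]
The same inequality for $\phi^{-1}$ and the pair $\phi(A),\phi(B)$ gives the reverse relation. So equality holds for every weight $\lambda$. In other words, the order isomorphism $\psi=\theta_p\circ\phi\circ\theta_p^{-1}$ preserves convex combinations.

Put $C=\phi(I)$. If $p>0$, then $\psi:\App\to\Bpp$ is also positively homogeneous, hence additive. Therefore $L(S-T)=\psi(S)-\psi(T)$ defines a linear order isomorphism $L:\A_s\to\B_s$ with $L(I)=C^p$, and we set $J=C^{-p/2}L(\cdot)C^{-p/2}$. If $p=0$, then $\psi:\A_s\to\B_s$ is affine with $\psi(0)=\log C$ and $\psi(I)=\log\phi(eI)=I+\log C$, and we set $J=\psi-\log C$. In either case $J:\A_s\to\B_s$ is a unital linear order isomorphism, and
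\begin{equation}\label{E:form}
\phi(A)=\big(C^{p/2}J(A^p)C^{p/2}\big)^{1/p}\quad\text{or}\quad\phi(A)=\exp\big(\log C+J(\log A)\big),
\end{equation}
respectively.

Extend $J$ complex linearly. Following Kadison \cite{Kad}, we apply (F3) to $J^{-1}$ and to $J$ and get $H^2\le J^{-1}(J(H)^2)\le H^2$ for $H\in\A_s$. Thus $J(H^2)=J(H)^2$, and by polarization $J$ is a Jordan *-isomorphism.

Now let $H\in\A_s$. Insert $A=(I+tH)^{1/p}$, respectively $A=e^{tH}$, into $\omega(\phi(A))=\tau(A)$. For small $|t|$ we obtain
\begin{align*}
\omega\big((C^p+tC^{p/2}J(H)C^{p/2})^{1/p}\big)&=\tau\big((I+tH)^{1/p}\big)&&\text{if }p>0,\\
\omega\big(\exp(\log C+tJ(H))\big)&=\tau(e^{tH})&&\text{if }p=0.
\end{align*}
By \eqref{E:der}, differentiation at $t=0$ gives $\omega(CJ(H))=\tau(H)$ in both cases. So $C$ is central by Lemma \ref{L:central}, and \eqref{E:form} reduces to $\phi(A)=CJ(A)$.
\end{proof}

The main theorem and its corollary now follow.

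\begin{proof}[Proof of Theorem \ref{T:cone}]
Necessity is the combination of Lemma \ref{L:reduce} and Theorem \ref{T:pp}.

For sufficiency, write $Q(A\|B)=\tau(F(A,B))$, where $F$ is the expression under the trace in the definition of $Q$. It is built from linear combinations, functional calculus and products $XYX$, so $F(J(A),J(B))=J(F(A,B))$. Also, a central positive invertible factor common to both arguments can be taken out of $F$. Hence, for $\phi=CJ(\cdot)$ of the standard form,
\[
Q^\omega(\phi(A)\|\phi(B))=\omega\big(CJ(F(A,B))\big)=\tau(F(A,B)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dens}]
A surjection $\phi:\DA\to\DB$ extends to a surjection $\Phi:\App\to\Bpp$ by
\begin{equation}\label{E:ext}
\Phi(A)=\tau(A)\,\phi\big(A/\tau(A)\big).
\end{equation}
By \eqref{E:hom}, $\phi$ preserves $D$ if and only if $\Phi$ preserves $Q$. Clearly, $\phi$ is of the standard form if and only if $\Phi$ is. Apply Theorem \ref{T:cone}.
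\end{proof}

We turn to Theorem \ref{T:diff}, for which we use Lemma \ref{L:key} with $p\ne q$. The next result is contained in \cite{Mol}. Our proof resembles that of Sherman's theorem \cite{She} that only commutative $C^*$-algebras are lattice ordered: we construct an upper bound of two elements which is too small to exist in a noncommutative algebra.

\begin{theorem}\label{T:pq}
If $\phi:\App\to\Bpp$ is a trace-preserving $(p,q)$-isomorphism with $p\ne q$, then $\A$ and $\B$ are commutative and $\phi$ is of the standard form.
\end{theorem}

\begin{proof}
It suffices to show that one of the algebras is commutative. Indeed, $\le_p$ and $\le_q$ then agree on that algebra, so Theorem \ref{T:pp} applies, and $J$ transfers commutativity to the other one. Passing to $\phi^{-1}$ if necessary, we may assume $p>q$.

Suppose that $\B$ is not commutative. Then it has an irreducible representation $\pi$ and a self-adjoint element $H$ such that the spectrum of $\pi(H)$ contains two distinct points. Take a continuous $f:\mathbb R\to[0,1]$ which equals $1$ near one of them and $0$ near the other, and put $E=f(H)$. There are orthogonal unit vectors $\xi,\eta$ with $\pi(E)\xi=\xi$ and $\pi(E)\eta=0$. The vectors $(\xi\pm\eta)/\sqrt2$ define pure states $\rho^\pm$ with $\rho^\pm(E)=1/2$.

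Let $\lambda=1/2$ and $0<\delta<1$. Define $B_1,B_2\in\Bpp$ by
\[
\theta_q(B_1)=\theta_q(1)E+\theta_q(\delta)(I-E),\qquad\theta_q(B_2)=\theta_q(\delta)E+\theta_q(1)(I-E).
\]
Then $\rho_q^\pm(B_i)=M_q(1,\delta)$. With $A_i=\phi^{-1}(B_i)$, put
\[
Z=\phi\big((A_1^p+A_2^p)^{1/p}\big)=2^{1/p}\phi(M_p(A_1,A_2)).
\]
Lemma \ref{L:key} gives $\rho_q^\pm(Z)\le2^{1/p}M_q(1,\delta)$. On the other hand, $B_1\le_qZ$ and $B_2\le_qZ$, so
\begin{align*}
\rho^+(\theta_q(Z))+\rho^-(\theta_q(Z))&=\langle\pi(\theta_q(Z))\xi,\xi\rangle+\langle\pi(\theta_q(Z))\eta,\eta\rangle\\
&\ge\langle\pi(\theta_q(B_1))\xi,\xi\rangle+\langle\pi(\theta_q(B_2))\eta,\eta\rangle=2\theta_q(1).
\end{align*}
Thus one of the numbers $\rho_q^\pm(Z)$ is at least $1$, and $1\le2^{1/p}M_q(1,\delta)$. As $\delta\downarrow0$, the right-hand side tends to $2^{1/p-1/q}<1$ if $q>0$, and to $0$ if $q=0$. This is a contradiction.
\end{proof}

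\begin{proof}[Proof of Theorem \ref{T:diff}]
Let $Q,\widetilde Q$ be the two R\'enyi quantities. By \eqref{E:hom}, the extension $\Phi$ in \eqref{E:ext} satisfies the hypotheses of Lemma \ref{L:reduce}. If $p(Q)\ne p(\widetilde Q)$, then Theorem \ref{T:pq} completes the proof.

If the exponents agree, then the two quantities are $Q_\alpha^{max}$ and $Q_{\alpha,\gamma}$ with $\gamma=|1-\alpha|$. As they are different, $\alpha\ne2$, and so $0<\gamma<1$. By Theorem \ref{T:pp}, $\Phi$ is of the standard form, and it remains to show that $\A$ is commutative. By Theorem \ref{T:cone}, $\Phi$ preserves each of the two quantities, so they coincide on $\App$.

Given $S,T\in\App$, let $X=S^{2\gamma}$ and define $A\in\App$ by $A^{(1-\alpha)/\gamma}=S^{1-\alpha}TS^{1-\alpha}$. The exponent $(1-\alpha)/\gamma$ is $\pm1$, and in both cases $(X^{1/2}A^{-1}X^{1/2})^{\alpha-1}=T^\gamma$. Hence \eqref{E:az} and \eqref{E:lim} give
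\[
\tau\big((STS)^\gamma\big)=Q_{\alpha,\gamma}(X\|A)=Q_\alpha^{max}(X\|A)=\tau(S^\gamma T^\gamma S^\gamma).
\]
Apply Lemma \ref{L:test} to $G(Y,T)=\tau((YTY)^z)$ with $z=\gamma$ and with $z=1$. It shows that $T\le T'$ if and only if $T^\gamma\le T'^\gamma$, for all $T,T'\in\App$. So the identity map of $\App$ is a trace-preserving $(1,\gamma)$-isomorphism, and $\A$ is commutative by Theorem \ref{T:pq}.
\end{proof}

We conclude with the Umegaki and the Belavkin--Staszewski relative entropies, which we consider on the whole positive definite cone.

\begin{proof}[Proof of Theorem \ref{T:UBS}]
We first check that the equivalence in Lemma \ref{L:order} holds for $S_U$ with $p=0$ and for $S_{BS}$ with $p=1$.

We have $S_U(X\|A)-S_U(X\|B)=\tau(XH)$, where $H=\log B-\log A$. This is nonnegative for all $X\in\App$ exactly when $H\ge0$, as one sees by letting $X$ tend to the negative part of $H$.

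For $S_{BS}$, let $g(t)=t\log t$, $g(0)=0$, and $G(Y,T)=\tau(T^{-1}g(T^{1/2}Y^2T^{1/2}))$. This is continuous in $Y$, and by \eqref{E:move},
\[
G(Y,T)=\lim_{\delta\downarrow0}\tau\big(Y\log(YTY+\delta I)Y\big).
\]
So condition (i) of Lemma \ref{L:test} follows from (F1), and (ii) follows from $G(Y,cT)=G(Y,T)+\tau(Y^2)\log c$. Since $S_{BS}(X\|A)=G(X^{1/2},A^{-1})$, the equivalence follows.

Both relative entropies satisfy $S(sA\|tB)=sS(A\|B)+s\log(s/t)\tau(A)$. Hence each of the identities assumed for $\phi$ passes to the extension $\Phi$ in \eqref{E:ext}, which is homogeneous and trace-preserving by construction. In the three cases of the theorem, $\Phi$ is therefore a $(0,0)$-, a $(1,1)$- and a $(1,0)$-isomorphism, respectively, and Theorems \ref{T:pp} and \ref{T:pq} apply.

Conversely, maps of the standard form preserve $S_U$ and $S_{BS}$ by the argument in the proof of Theorem \ref{T:cone}, with $F(A,B)=A^{1/2}(\log A-\log B)A^{1/2}$ and $F(A,B)=A^{1/2}\log(A^{1/2}B^{-1}A^{1/2})A^{1/2}$, respectively.
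\end{proof}

\end{document}
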